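# Partitioned binary relations: a one-lemma proof of the category theorem, and a correction to the deformation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Martin and Mazorchuk's theorem that partitioned binary relations form a category by encoding them as ordinary relations. One short lemma gives associativity, the identity laws and the polarized factorization. Their deformation theorem is false as stated, and we give a counterexample on one-point sets. No other way of counting cycles achieves its purpose, because every scalar 2-cocycle on the category is a coboundary. We prove a corrected version in which each point carries one extra bit.

## 1. Statements and previous work

A *partitioned binary relation* (PBR) $\alpha:X\to Y$ between finite sets is a set of directed edges on $X\sqcup Y$, with loops allowed. Domain and codomain are always treated as disjoint copies.

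Given $\alpha:X\to Y$ and $\beta:Y\to Z$, an *alternating walk* is a nonempty sequence of edges taken alternately from $\alpha$ and $\beta$, each starting where the previous one ends. Either PBR may supply the first edge. The composite $\beta\alpha:X\to Z$ consists of the pairs $(s,t)\in(X\sqcup Z)^2$ for which there is an alternating walk from $s$ to $t$. The PBR $\varepsilon_X:X\to X$ joins the two copies of each $x\in X$ in both directions.

The main theorem of Martin and Mazorchuk is the following. All references to [MM] use the text and numbering of the arXiv version.

**Theorem A** ([MM, Theorem 3]). *Finite sets and PBRs form a category $\mathfrak{PB}$ with identities $\varepsilon_X$.*

Their list of main results names two further theorems: the polarized factorization [MM, Theorem 17] and a one-parameter deformation [MM, Theorem 9]. We treat all three.

### Known proofs

I know two routes to Theorem A.

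1. **Rewriting walks.** The proof in [MM] introduces connected edge sequences for chains of PBRs. It expands a walk for one bracketing of a triple, cuts it into maximal subwalks, and contracts these to get a walk for the other bracketing. The converse is similar. The identity laws and the existence of the factorization are left as separate computations. Seiller [S] has the analogous associativity result for execution of graphs.
2. **Traces.** One can recognize $\mathfrak{PB}$ as the full subcategory on the finite objects $(X,X)$ in the category $\mathrm{Int}(\mathrm{Rel})$ of Joyal, Street and Verity [JSV]. This requires the trace axioms for relations and the general Int construction.

### What is new

Section 2 proves Theorem A from one lemma about two PBRs. It uses no walks in triples, no expansion or contraction of walks, and no trace or Kleene-star identities. Associativity is inherited from ordinary composition of relations. The identity laws and both halves of the factorization theorem then follow with no further argument about walks.

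The encoding adapts a known idea. Došen and Petrić [DP] represent split preorders by relations, and East, Johnson and Kambites [EJK] represent partitions by relations between power sets. Gu, Piedeleu and Zanasi [GPZ] and Piedeleu and Zanasi [PZ] interpret diagrams as monotone relations given by inequalities. Here we use two subsets per object, one for each direction of travel. This handles arbitrary PBRs and lets us derive the category axioms from the encoding.

The deformation theorem cannot be reproved, because **it is false** (Section 3). Section 4 shows that no cocycle on $\mathfrak{PB}$ extends the loop count for partitions. Section 5 proves a corrected theorem. I know of no earlier source for these three results.

No result from the literature is used in any proof below.

## 2. Proof of the main theorem

Write $\alpha[I]=\{t:(s,t)\in\alpha\text{ for some }s\in I\}$. For $\alpha:X\to Y$, define an ordinary relation $R_\alpha$ from $2^X\times2^X$ to $2^Y\times2^Y$ by

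$$
(A,B)\;R_\alpha\;(C,D)\quad\Longleftrightarrow\quad \alpha[A\sqcup D]\subseteq B\sqcup C. \tag{1}
$$

In words, whatever enters $\alpha$ through $A$ or $D$ leaves through $B$ or $C$. The relation $R_\alpha$ determines $\alpha$, since it tells us which sets contain $\alpha[\{s\}]$ for each point $s$.

**Lemma 1.** *$R_{\beta\alpha}=R_\beta\circ R_\alpha$, where $\circ$ is ordinary composition of relations.*

*Proof.* Fix $A,B\subseteq X$ and $E,F\subseteq Z$. We must show that $(\beta\alpha)[A\sqcup F]\subseteq B\sqcup E$ if and only if some $C,D\subseteq Y$ satisfy

$$
\alpha[A\sqcup D]\subseteq B\sqcup C,\qquad \beta[C\sqcup F]\subseteq D\sqcup E. \tag{2}
$$

Here "walk" will mean an alternating walk starting in $A\sqcup F$.

*If.* Along a walk, every $\alpha$-edge starts in $A\sqcup D$ and every $\beta$-edge starts in $C\sqcup F$. This holds for the first edge, and (2) passes it from each edge to the next, because consecutive edges meet in $Y$. By (2), a walk ending in $X\sqcup Z$ therefore ends in $B\sqcup E$.

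*Only if.* Let $C$, respectively $D$, be the set of points of $Y$ at which some walk ends with an $\alpha$-edge, respectively a $\beta$-edge. An $\alpha$-edge starting in $A\sqcup D$ is the last edge of a walk. Its endpoint lies in $C$ if it is in $Y$, by definition, and in $B$ if it is in $X$, by hypothesis. This is the first inclusion in (2), and the second is symmetric. ∎

*Proof of Theorem A.* The map $\alpha\mapsto R_\alpha$ is injective and preserves composition, and composition of ordinary relations is associative. Hence composition of PBRs is associative.

By (1), $R_\varepsilon$ is the reflexive relation "$A\subseteq C$ and $D\subseteq B$". Composing $R_\alpha$ with it on either side only allows us to shrink $A$ or $D$ and enlarge $B$ or $C$ in (1). This preserves (1), so $\varepsilon_Y\alpha=\alpha=\alpha\varepsilon_X$. ∎

This completes the proof of the main theorem. Finiteness was not used.

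### The polarized factorization

For $r\subseteq X\times X$, the *right polarized idempotent* $\rho_r$ is $\varepsilon_X$ with the edges of $r$ added in the domain. For $l\subseteq Y\times Y$, the *left polarized idempotent* $\lambda_l$ is $\varepsilon_Y$ with the edges of $l$ added in the codomain. A PBR is *pure* if it has the form $u\sqcup v$ with $u\subseteq X\times Y$ and $v\subseteq Y\times X$.

**Corollary 2** ([MM, Theorem 17]). *Every PBR has a unique factorization $\lambda_l\,(u\sqcup v)\,\rho_r$.*

*Proof.* By Lemma 1, the relation of this product holds between $(A,B)$ and $(C,D)$ exactly when some $A',B',C',D'$ satisfy

$$
\begin{gathered}
A\subseteq A',\qquad D\subseteq D',\qquad u[A']\subseteq C',\qquad v[D']\subseteq B',\\
r[A]\cup B'\subseteq B,\qquad C'\cup l[D]\subseteq C.
\end{gathered}
$$

It suffices to test the least solution of the first line, which is $A'=A$, $D'=D$, $C'=u[A]$, $B'=v[D]$. The second line then becomes (1) for $r\sqcup u\sqcup v\sqcup l$. So the product equals $r\sqcup u\sqcup v\sqcup l$, and every PBR is uniquely such a union. ∎

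## 3. The deformation theorem is false

We recall the definitions of [MM, §4] for a composable pair $\alpha:X\to Y$, $\beta:Y\to Z$.

- An edge is *frothy* if it lies on no alternating walk with both endpoints in $X\sqcup Z$.
- A *frothy cycle* is a closed alternating walk of frothy edges whose first and last edges come from different PBRs.
- Equivalence of frothy cycles is generated by sharing an edge of the same PBR, and $\mathfrak f(\alpha,\beta)$ is the number of classes.

Theorem 9 of [MM] asserts that pairs $(\alpha,k)$, with $k\in\mathbb N_0$, form a category under

$$
(\beta,m)\diamond(\alpha,k)=(\beta\alpha,\;m+k+c(\alpha,\beta)) \tag{3}
$$

when $c=\mathfrak f$. Associativity of (3) is equivalent to the *cocycle identity*

$$
c(\alpha,\beta)+c(\beta\alpha,\gamma)=c(\beta,\gamma)+c(\alpha,\gamma\beta). \tag{4}
$$

**Proposition B.** *The function $\mathfrak f$ violates (4), even on one-point sets.*

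*Proof.* Take $\{x\}\xrightarrow{\alpha}\{y\}\xrightarrow{\beta}\{z\}\xrightarrow{\gamma}\{w\}$ with

$$
\alpha=\{(x,y),(y,y)\},\qquad \beta=\{(y,y),(y,z)\},\qquad \gamma=\varnothing .
$$

The alternating walk $(x,y)_\alpha,(y,y)_\beta,(y,y)_\alpha,(y,z)_\beta$ uses every edge of $\alpha$ and $\beta$. Hence $\mathfrak f(\alpha,\beta)=0$. A cycle needs edges from both factors, so $\mathfrak f(\beta\alpha,\gamma)=\mathfrak f(\beta,\gamma)=0$.

Finally, $\gamma\beta=\{(y,y)\}$. No edge of $\alpha$ or $\gamma\beta$ ends at $x$ or $w$, so all their edges are frothy. The two loops at $y$ give exactly one class of frothy cycles. Thus $\mathfrak f(\alpha,\gamma\beta)=1$, and (4) reads $0=1$. ∎

The error is in the first paragraph of the proof of [MM, Proposition 7]. There, the frothy classes of a triple that use only edges of $\alpha$ and $\beta$ are identified with the frothy classes of $(\alpha,\beta)$. In our example the cycle at $y$ is not frothy for the pair. It becomes frothy for the triple because $\gamma$ blocks its exit.

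## 4. No other count works

Regard a partition of $X\sqcup Y$ as an equivalence relation, and hence as a PBR. For composable partitions, let $\mathfrak p(\alpha,\beta)$ be the number of connected components of $\alpha\cup\beta$ contained in the middle set. The deformation in [MM] was meant to extend this classical count.

**Theorem C.** *Let $c$ be a function on composable pairs of PBRs, with values in an abelian group, that satisfies (4). Then $c$ is a coboundary: there is a function $g$ such that*

$$
c(\alpha,\beta)=g(\alpha)+g(\beta)-g(\beta\alpha).
$$

*In particular, no integer-valued cocycle on $\mathfrak{PB}$ agrees with $\mathfrak p$ on partitions.*

*Proof.* PBRs $a,a':\varnothing\to X$ and $b,b':X\to\varnothing$ are just relations on $X$. Write $0$ for the empty relation and $J$ for the full one, and put

$$
\Delta(a,a';b,b')=c(a,b)-c(a',b)-c(a,b')+c(a',b').
$$

For $\tau:X\to X$, identity (4) gives $c(\tau a,b)-c(a,b\tau)=c(\tau,b)-c(a,\tau)$. The right side cancels in the alternating sum, so

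$$
\Delta(a,a';b\tau,b'\tau)=\Delta(\tau a,\tau a';b,b'). \tag{5}
$$

Directly from the definition of composition,

$$
\lambda_Ja=J,\qquad 0\lambda_J=0,\qquad J\lambda_J=J,\qquad 0\rho_b=b,\qquad J\rho_b=J.
$$

Applying (5) first with $\tau=\lambda_J$ and then with $\tau=\rho_b$ gives, for all $a,a',b$,

$$
\begin{aligned}
\Delta(a,a';0,J)&=\Delta(J,J;0,J)=0,\\
\Delta(a,a';b,J)&=\Delta(\rho_ba,\rho_ba';0,J)=0.
\end{aligned}
$$

Taking $a'=0$, we get $c(a,b)=\varphi(a)+\psi(b)$, where $\varphi(a)=c(a,J)$ and $\psi(b)=c(0,b)-c(0,J)$.

For any $\varnothing\xrightarrow{a}X\xrightarrow{\tau}Y\xrightarrow{b}\varnothing$, identity (4) now reads

$$
c(a,\tau)+\varphi(\tau a)-\varphi(a)=c(\tau,b)+\psi(b\tau)-\psi(b).
$$

The left side is independent of $b$ and the right side is independent of $a$. Their common value therefore depends only on $\tau$; call it $g(\tau)$. Substitute $c(a,\tau)=g(\tau)+\varphi(a)-\varphi(\tau a)$ into the following instance of (4):

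$$
c(\alpha,\beta)=c(a,\alpha)+c(\alpha a,\beta)-c(a,\beta\alpha).
$$

The $\varphi$-terms cancel, leaving the required formula.

For the last assertion take $|X|=2$. Let $a,b$ be the discrete partition and let $a',b'$ be the one-block partition. For $\mathfrak p$ we get $\Delta=2-1-1+1=1$, whereas every cocycle on $\mathfrak{PB}$ has $\Delta=0$. ∎

Theorem C concerns scalar twists of the whole category, as in (3). It makes no claim about more general linear deformations.

## 5. A corrected deformation theorem

By Theorem C, a repair of the form (3) must change the underlying category. One extra bit per point suffices.

A *marked PBR* $X\to Y$ is a PBR together with a set of marked points of $X\sqcup Y$ that includes every point with no outgoing edge. A mark means that a walk entering there may be lost. Every PBR has a *minimal marking*, in which only the points with no outgoing edge are marked.

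**Theorem D.** *Marked PBRs form a category, and forgetting marks is a functor onto $\mathfrak{PB}$. This category has an $\mathbb N_0$-valued cocycle $t$, which is not a coboundary, such that (3) with $c=t$ defines a category. On minimally marked partitions, this composition is the usual one with count $\mathfrak p$. On minimally marked oriented partial Brauer diagrams, it is the usual one, counting oriented cycles.*

The construction is modelled on censoring a Markov chain (see [Me]), with $t$ counting the recurrent classes that disappear.

### Removing vertices from a digraph

Let $G$ be a finite digraph with a distinguished sink $\dagger$. A *trap* is a nonempty strongly connected set of vertices that no edge leaves. Distinct traps are disjoint, and every vertex reaches a trap. For a vertex set $S$ not containing $\dagger$, define:

- $t(G,S)$, the number of traps contained in $S$;
- $G^S$, obtained by adding an edge to $\dagger$ from every vertex of those traps;
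- $G/S$, obtained by *suppressing* $S$ in $G^S$.

To suppress $S$ means to keep the vertices outside $S$, and to draw $u\to v$ whenever some nonempty walk from $u$ to $v$ has all its intermediate vertices in $S$. Note that in $G^S$ every vertex reaches a vertex outside $S$.

**Lemma 3.** *If $S$ and $T$ are disjoint and do not contain $\dagger$, then*

$$
t(G,S\cup T)=t(G,S)+t(G/S,T),\qquad (G/S)/T=G/(S\cup T).
$$

*Proof.* Let $\mathcal C$ be the set of traps of $G$ that lie in $S\cup T$ and meet $T$. A trap $C\in\mathcal C$ acquires no new edges in $G^S$, so $C\cap T$ is a trap of $G/S$.

Conversely, let $D\subseteq T$ be a trap of $G/S$. Pick $v\in D$, and let $C$ be the set of vertices reachable from $v$ in $G$. In $G^S$, each $w\in C$ reaches some $u\notin S$; take $u=w$ if $w\notin S$. Then $v$ reaches $u$ in $G/S$, so $u\in D$. Hence $w$ reaches $v$ in $G^S$. That walk avoids the sink $\dagger$, so it lies in $G$. Thus $C$ is a trap with $C\setminus S\subseteq D$, which gives $C\in\mathcal C$ and $C\cap T=D$.

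So $C\mapsto C\cap T$ is a bijection from $\mathcal C$ to the traps of $G/S$ in $T$. This proves the first formula.

It also shows that $(G/S)/T$ arises from $G^S$ by joining the vertices of each $C\cap T$ to $\dagger$, suppressing $S$, and then suppressing $T$. Cutting walks at their visits to $T$ shows that we may instead suppress $S\cup T$ at once. Joining the other vertices of each $C$ to $\dagger$ does not change the result, since they already reach $C\cap T$ within $C$. The result is therefore $G/(S\cup T)$. ∎

### Proof of Theorem D

**Construction.** Give each set $X$ two copies, and write $X^\pm=X^+\sqcup X^-$. Draw the edges of a marked PBR $\alpha:X\to Y$ from the *inputs* $X^+\sqcup Y^-$ to the *outputs* $X^-\sqcup Y^+$. Draw each mark as an edge from the corresponding input to $\dagger$. The condition on marks says that every input has an outgoing edge.

For composable $\alpha,\beta$, let $G(\alpha,\beta)$ be the union of their graphs along $Y^\pm$ and $\dagger$. Its nonempty directed walks avoiding $\dagger$ are exactly the alternating walks. Define

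$$
\beta\alpha=G(\alpha,\beta)/Y^\pm,\qquad t(\alpha,\beta)=t(G(\alpha,\beta),Y^\pm).
$$

Every input still has an outgoing edge, so this is a marked PBR. Forgetting its marks gives the composite in $\mathfrak{PB}$.

**Associativity and the cocycle identity.** Let $G$ be the union of the graphs of $X\xrightarrow{\alpha}Y\xrightarrow{\beta}Z\xrightarrow{\gamma}W$. No edge of $\gamma$ touches $Y^\pm$, so

$$
G/Y^\pm=G(\beta\alpha,\gamma),\qquad t(G,Y^\pm)=t(\alpha,\beta).
$$

Likewise $G/Z^\pm=G(\alpha,\gamma\beta)$ and $t(G,Z^\pm)=t(\beta,\gamma)$. By Lemma 3, both bracketings equal $G/(Y^\pm\cup Z^\pm)$, and both sides of (4) equal $t(G,Y^\pm\cup Z^\pm)$.

**Identities.** Gluing on the unmarked $\varepsilon$ only prolongs edges. It creates no cycle and leaves no middle vertex without an outgoing edge, so there is no middle trap. Hence $\varepsilon$ is an identity, and $t(\varepsilon,\alpha)=t(\alpha,\varepsilon)=0$.

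**Partitions.** Their minimal marking is empty. The loops at each $y\in Y$ give edges $y^+\rightleftarrows y^-$, so a directed walk can follow any chain of overlapping blocks. Let $K$ be a component of $\alpha\cup\beta$. If $K\subseteq Y$, then $K^\pm$ is a single trap that no input of the composite reaches. Otherwise, every input and middle vertex over $K$ reaches every output over $K$. So the composite is the usual product of partitions, it has no marks, and $t=\mathfrak p$.

A coboundary has $\Delta=0$, because there is only one morphism $\varnothing\to\varnothing$. The computation $\Delta=1$ in Section 4 therefore shows that $t$ is not a coboundary.

**Oriented partial Brauer diagrams.** These are the PBRs in which each point lies on at most one edge. With minimal markings, every input and middle vertex of $G(\alpha,\beta)$ has exactly one outgoing edge. The middle traps are therefore exactly the oriented cycles. The unique walk from an input reaches an output, reaches $\dagger$, or enters a cycle. So the input is marked in the composite exactly when it reaches no output, and the composite is again minimally marked. ∎
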